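\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cc}{C^{\infty}_c}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of variance reduction for diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A reversible Langevin diffusion keeps its equilibrium when a weighted divergence-free drift is added to it. Hwang, Normand and Wu proved, on $\R^d$ and on compact manifolds, that the Poisson equation of the perturbed diffusion is solvable in a second order Sobolev space, that a central limit theorem holds, and that the perturbation does not increase the asymptotic variance. We give a short, self-contained proof of this entire statement. It mainly consists in testing the weak Poisson equation against two functions, and it uses no spectral theory, no semigroup generation theorem and no ergodic theorem. One of the original growth conditions turns out to be unnecessary.
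\end{abstract}

\noindent\textbf{MSC.} Primary: 60J60; Secondary: 60F05, 35J15, 65C05.

\section{Introduction}

Markov Chain Monte Carlo methods estimate an integral against a probability $\pi$ by a time average along a Markov process with equilibrium $\pi$. Many processes share this equilibrium, and the size of the fluctuations of the average is a natural way to rank them. For Markov chains, such comparisons go back to Peskun \cite{Peskun}, and antisymmetric perturbations of a reversible chain are known to help \cite{ChenHwang}. For diffusions, their benefit was first established for the spectral gap \cite{HHS93,HHS05}, and later for large deviations \cite{RBS15} and for the asymptotic variance \cite{HNW}. This note is about the last of these results.

We first describe it informally. Let $\pi$ have a density proportional to $e^{-U}$, let $C$ be a vector field with $\dv(Ce^{-U})=0$, and consider
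\begin{equation}\label{eq:sde}
\mathrm{d}X_t=\sqrt2\dd W_t-\nabla U(X_t)\dd t+C(X_t)\dd t .
\end{equation}
The generator is $-L_C$, where
\[
L_C=L-C\cdot\nabla,\qquad L=-\Delta+\nabla U\cdot\nabla ,
\]
and $C=0$ gives the reversible dynamics. Hwang, Normand and Wu \cite{HNW} prove three things about a centered $f\in L^2(\pi)$. The Poisson equation $L_Ch=f$ has a solution with two derivatives in $L^2(\pi)$. The variable $t^{-1/2}\int_0^tf(X_s)\dd s$ is asymptotically normal with variance $\sigma_C^2(f)=2\int fh\dd\pi$. Finally,
\begin{equation}\label{eq:ineq}
\sigma_C^2(f)\le\sigma_0^2(f).
\end{equation}
They obtain \eqref{eq:ineq} from the spectral measure of $iL^{-1/2}(C\cdot\nabla)L^{-1/2}$. On $\R^d$, the other two assertions rest on the generation theorem of Metafune, Pr\"uss, Rhandi and Schnaubelt \cite{MPRS}, on a criterion for a Schr\"odinger operator to have discrete spectrum, on the spectral gap comparison of \cite{HHS05}, and on the limit theorem of Bhattacharya \cite{Bhatta}.

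Other proofs of \eqref{eq:ineq} have appeared since. Duncan, Leli\`evre and Pavliotis \cite{DLP} analyze the operator $L^{-1}(C\cdot\nabla)$. Rey-Bellet and Spiliopoulos \cite{RBS16} compute the symmetric part of $L_C^{-1}$, assuming that $L_C$ is invertible and that $L^{-1/2}(C\cdot\nabla)L^{-1/2}$ is bounded. Huang, Mao and Wang \cite{HMW} check a sector condition and apply an inf-sup formula for semi-Dirichlet forms. The shortest argument for the bare inequality is older: it is the energy estimate of the $H_{-1}$ theory of additive functionals, see \cite[Chapter 2]{KLO}. We use it in Section \ref{sec:general} and claim no novelty for it. However, it starts from a solution of the Poisson equation, so inserting it in \cite{HNW} leaves the four results listed above in place. To our knowledge, the Sobolev regularity in the theorem has so far always been taken from \cite{MPRS}.

Our aim is to dispense with all four. We solve the Poisson equation weakly, by the Lax--Milgram lemma. Testing it against $h$ gives \eqref{eq:ineq}. Testing it against a truncation of $|\nabla U|^2h$ gives the two derivatives. These in turn justify It\^o's formula for $h$, which yields both the law of large numbers and the central limit theorem. The individual devices are classical and are credited where they appear; what we contribute is this short route to the complete theorem.

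Section \ref{sec:general} lists the textbook facts that we use and proves the abstract inequality. Section \ref{sec:ex} states and proves the main result, Theorem \ref{th:main}. Section \ref{sec:ext} records two by-products, and Section \ref{sec:concl} contains closing comments.

\section{General results}\label{sec:general}

\subsection{Standard tools}

Besides It\^o calculus, the local theory of stochastic differential equations \cite{IW} and basic properties of Sobolev spaces, we rely on the following facts only.
\begin{enumerate}
\item \emph{Lax--Milgram lemma} \cite[Theorem 5.8]{GT}. If $a$ is a bounded coercive bilinear form on a real Hilbert space, then every bounded linear form equals $a(h,\cdot)$ for some $h$.
\item \emph{Rellich's theorem} \cite[Chapter 7]{GT}. On a ball or on a compact manifold, a bounded sequence in $H^1$ has a subsequence converging in $L^2$.
\item \emph{Dirichlet problem} \cite[Theorem 6.14]{GT}. Let $\lambda>0$, and let a vector field $F$ and a function $g$ be $C^1$ on a closed ball $\bar B\subset\R^d$. Then $\lambda v-\Delta v+F\cdot\nabla v=g$ has a solution $v\in C^2(\bar B)$ vanishing on $\partial B$.
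\item \emph{Interior regularity} \cite[Theorems 8.8 and 8.10]{GT}. On a compact manifold, let $v\in H^1$ solve $\lambda v-\Delta v+F\cdot\nabla v=g$ weakly, with $\lambda\ge0$ and $F$ smooth. Then $v\in H^2$ if $g\in L^2$, and $v$ is smooth if $g$ is.
\item \emph{Martingale central limit theorem} \cite[Theorem 7.1.4]{EK}. If $N$ is a continuous martingale with $N_0=0$, and $\la N\ra_t/t$ tends in probability to a constant $\sigma^2$, then $N_t/\sqrt t$ converges in law to $\mathcal N(0,\sigma^2)$.
\end{enumerate}

\subsection{Statement of the main inequality}

\begin{theorem}\label{th:abstract}
On a real vector space $V$, let $s$ be a symmetric nonnegative bilinear form, $b$ an antisymmetric bilinear form and $\ell$ a linear form. Suppose that $u,h\in V$ satisfy
\begin{equation}\label{eq:two}
s(u,\phi)=\ell(\phi)=s(h,\phi)-b(h,\phi),\qquad\phi\in V.
\end{equation}
Then $\ell(u)-\ell(h)=s(u-h,u-h)\ge0$.
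\end{theorem}

This contains the operator inequality of \cite{HNW}. Indeed, on a domain $V$ in a real Hilbert space, let $S$ be symmetric and positive and $A$ antisymmetric, and assume that $S$ and $S+A$ map $V$ bijectively onto the whole space. Taking $s=\la S\cdot,\cdot\ra$, $b=-\la A\cdot,\cdot\ra$ and $\ell=\la f,\cdot\ra$ gives
\[
\la(S+A)^{-1}f,f\ra\le\la S^{-1}f,f\ra .
\]

\subsection{Main computation}

Since $b(h,h)=0$, the choice $\phi=h$ in \eqref{eq:two} gives $s(u,h)=\ell(h)=s(h,h)$. The choice $\phi=u$ gives $s(u,u)=\ell(u)$. Hence $s(u-h,u-h)=\ell(u)-2\ell(h)+\ell(h)$, which is Theorem \ref{th:abstract}. \qed

\section{Two examples of diffusion processes}\label{sec:ex}

\subsection{Assumptions and results}

The state space $M$ is either $\R^d$ or a smooth compact connected Riemannian manifold without boundary. The hypotheses are those of \cite{HNW}. In both cases we require:
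\begin{description}
\item[(A1)] $U$ is $C^2$ and $C$ is $C^1$, and both are smooth if $M$ is compact;
\item[(A2)] $\int_Me^{-U}\dd x<\infty$;
\item[(A3)] $\dv(Ce^{-U})=0$.
\end{description}
When $M=\R^d$, we also require:
\begin{description}
\item[(A4)] for every $\eps>0$, $|C\cdot\nabla U|+|D^2U|\le\eps|\nabla U|^2+c_\eps$ for some constant $c_\eps$;
\item[(A5)] $|C|\le K(|\nabla U|+1)$ for some constant $K$;
\item[(A6)] $|\nabla U(x)|\to\infty$ as $|x|\to\infty$.
\end{description}
If $C$ satisfies these conditions, then so do $0$ and $-C$.

All functions are real; a complex Poisson equation splits into its real and imaginary parts. We write $\cL^2=L^2(\pi)$, with inner product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$, and $\pi(g)=\int g\dd\pi$. The space $\cH^k$ consists of the functions whose distributional derivatives of order at most $k$ lie in $\cL^2$. It contains the constant $\un$, and cutting off and mollifying shows that $\Cc$ is dense in it. The subspaces of functions with mean zero are denoted by $\cL^2_0$ and $\cH^k_0$. As in \cite{HNW}, the limit theorem is stated under the law $\Prob_\pi$ of \eqref{eq:sde} started from $\pi$.

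\begin{theorem}\label{th:main}
Assume \textbf{(A1)}--\textbf{(A3)}, and also \textbf{(A4)}--\textbf{(A6)} if $M=\R^d$. Then the following hold.
\begin{enumerate}
\item $L_C$ maps $\cH^2$ onto $\cL^2_0$, and its kernel consists of the constants.
\item Let $f\in\cL^2_0$, and let $h\in\cH^2$ solve $L_Ch=f$. Under $\Prob_\pi$, the variable $t^{-1/2}\int_0^tf(X_s)\dd s$ converges in law to $\mathcal N(0,\sigma_C^2(f))$, where $\sigma_C^2(f)=2\la f,h\ra$.
\item If moreover $u\in\cH^2$ solves $Lu=f$, then
\begin{equation}\label{eq:gain}
\sigma_0^2(f)-\sigma_C^2(f)=2\|\nabla(u-h)\|^2\ge0 .
\end{equation}
\end{enumerate}
\end{theorem}

The proof is written in terms of the forms
\[
b(\phi,\psi)=\int\psi\,C\cdot\nabla\phi\dd\pi,\qquad
a(\phi,\psi)=\la\nabla\phi,\nabla\psi\ra-b(\phi,\psi).
\]
For $\phi,\psi\in\Cc$, integration by parts and \textbf{(A3)} give
\begin{equation}\label{eq:ibp}
b(\phi,\psi)=-b(\psi,\phi),\qquad\la L_C\phi,\psi\ra=a(\phi,\psi).
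\end{equation}

\subsection{Central limit theorem}\label{sec:clt}

We first deduce Theorem \ref{th:main} from four properties. They are proved, for every $C$ satisfying the assumptions, in Sections \ref{sec:Rd} and \ref{sec:manifold}.
\begin{description}
\item[(B1)] $b$ is bounded on $\cH^1\times\cH^1$, and $L_C$ is bounded from $\cH^2$ to $\cL^2$.
\item[(B2)] There is a constant $c$ such that $\|\phi\|\le c\|\nabla\phi\|$ for all $\phi\in\cH^1_0$.
\item[(B3)] If $h\in\cH^1$ and $f\in\cL^2$ satisfy $a(h,\psi)=\la f,\psi\ra$ for all $\psi\in\cH^1$, then $h\in\cH^2$.
\item[(B4)] Under $\Prob_\pi$, there is no explosion and each $X_t$ has law $\pi$.
\end{description}

\paragraph{The Poisson equation.}
By \textbf{(B1)} and density, the first identity in \eqref{eq:ibp} holds on $\cH^1\times\cH^1$ and the second on $\cH^2\times\cH^1$. In particular,
\[
a(\phi,\phi)=\|\nabla\phi\|^2,\qquad a(\phi,\un)=b(\un,\phi)=0,\qquad\phi\in\cH^1 .
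\]
So $L_C$ sends $\cH^2$ into $\cL^2_0$ and annihilates exactly the constants. By \textbf{(B2)}, $a$ is coercive on $\cH^1_0$. Given $f\in\cL^2_0$, the Lax--Milgram lemma therefore provides $h\in\cH^1_0$ with $a(h,\psi)=\la f,\psi\ra$ for all $\psi\in\cH^1_0$. Both sides vanish at $\psi=\un$, so this holds for all $\psi\in\cH^1$. By \textbf{(B3)}, $h\in\cH^2$, and then $L_Ch=f$ by \eqref{eq:ibp}. This is the first assertion.

\paragraph{The limit theorem.}
We follow the martingale method of \cite{Bhatta,KLO}. For $h\in\Cc$, It\^o's formula reads
\begin{equation}\label{eq:ito}
\int_0^tL_Ch(X_s)\dd s=h(X_0)-h(X_t)+N_t,\qquad N_t=\sqrt2\int_0^t\nabla h(X_s)\cdot\mathrm{d}W_s .
\end{equation}
On a manifold, $\nabla h(X_s)$ is read in the orthonormal frame carried along by the diffusion \cite[Chapter V]{IW}. By \textbf{(B1)}, \textbf{(B4)} and It\^o's isometry, each term of \eqref{eq:ito} is a bounded linear map from $\cH^2$ to $L^2(\Prob_\pi)$. Hence \eqref{eq:ito} holds for every $h\in\cH^2$.

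Now let $f=L_Ch$. In $L^2(\Prob_\pi)$, the norm of $h(X_0)-h(X_t)$ is at most $2\|h\|$, and that of $N_t$ is $\sqrt{2t}\,\|\nabla h\|$. Thus $t^{-1}\int_0^tf(X_s)\dd s\to0$ in $L^2(\Prob_\pi)$. By the first assertion, every $g\in\cL^2$ is such an $f$ plus a constant, so
\begin{equation}\label{eq:lln}
\frac1t\int_0^tg(X_s)\dd s\longrightarrow\pi(g)\quad\text{in }L^1(\Prob_\pi).
\end{equation}
By \textbf{(B4)}, the time average is a contraction from $L^1(\pi)$ to $L^1(\Prob_\pi)$, so \eqref{eq:lln} extends to all $g\in L^1(\pi)$. With $g=2|\nabla h|^2$, it gives
\[
\la N\ra_t/t\longrightarrow2\|\nabla h\|^2=2a(h,h)=2\la f,h\ra .
\]
The second assertion follows from \eqref{eq:ito} and the martingale central limit theorem.

\paragraph{The inequality.}
Everything above applies to $C=0$ as well. Theorem \ref{th:abstract}, with $V=\cH^1$, $s(\phi,\psi)=\la\nabla\phi,\nabla\psi\ra$ and $\ell=\la f,\cdot\ra$, then gives \eqref{eq:gain}. \qed

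\subsection{On $\R^d$}\label{sec:Rd}

\subsubsection{Preparation}

The choice of norm in \textbf{(A4)} is immaterial, and we take $|D^2U|=\sum_{i,j}|\partial_i\partial_jU|$. Fix once and for all
\[
\eps=\frac1{16(2K+1)},\qquad m=\max(1,c_\eps/\eps),\qquad w=\big(m+|\nabla U|^2\big)^{1/2}.
\]
Then $w$ is $C^1$ with $\nabla w=w^{-1}D^2U\,\nabla U$, so \textbf{(A4)} and \textbf{(A5)} give
\begin{equation}\label{eq:w}
|C|\le2Kw,\qquad|\nabla w|\le|D^2U|\le\eps w^2 .
\end{equation}
We need one well-known weighted inequality, with its usual proof. It goes back to \cite{Lunardi} and is also used in \cite{MPRS,HNW,HMW}.

\begin{lemma}\label{lem:hardy}
Every $\phi\in\cH^1$ satisfies $\|w\phi\|^2\le8\|\nabla\phi\|^2+2m\|\phi\|^2$.
\end{lemma}

\begin{proof}
By density and Fatou's lemma, we may take $\phi\in\Cc$. Since $\dv(\phi^2e^{-U}\nabla U)$ has integral zero and $\eps\le1/4$,
\[
\|w\phi\|^2-m\|\phi\|^2=\int\big(\phi^2\Delta U+2\phi\,\nabla\phi\cdot\nabla U\big)\dd\pi
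\le\tfrac14\|w\phi\|^2+2\|w\phi\|\,\|\nabla\phi\| .
\]
The last term is at most $\frac14\|w\phi\|^2+4\|\nabla\phi\|^2$.
\end{proof}

\subsubsection{Proof of (B1) and (B2)}

By \eqref{eq:w}, $|b(\phi,\psi)|\le2K\|\nabla\phi\|\,\|w\psi\|$ and $|L_Ch|\le|\Delta h|+(2K+1)w|\nabla h|$. Lemma \ref{lem:hardy}, applied to $\psi$ and to each $\partial_ih$, gives \textbf{(B1)}. The bound on $b$ underlies the sector condition of \cite{HMW}.

For \textbf{(B2)} we use the usual compactness argument. If it fails, there are $\phi_n\in\cH^1_0$ with $\|\phi_n\|=1$ and $\|\nabla\phi_n\|\to0$. By Rellich's theorem, a subsequence converges in $L^2$ on every ball. By Lemma \ref{lem:hardy}, $\|w\phi_n\|$ is bounded, so \textbf{(A6)} shows that $\int_{|x|>R}\phi_n^2\dd\pi\to0$ as $R\to\infty$, uniformly in $n$. The subsequence therefore converges in $\cL^2$. Its limit has zero gradient, zero mean and norm one, which is impossible. \qed

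\subsubsection{Proof of (B3)}

This is the step that replaces \cite{MPRS}. Testing an equation against its solution times the potential is the classical way to find the domain of a Schr\"odinger operator \cite{EG,Okazawa}, and bounded truncations of a weight are familiar from Agmon's estimates \cite{Agmon}. Here the drift $C$ is as large as $\nabla U$, but its leading contribution vanishes by antisymmetry.

Let $\rho=\min(w,n)$ with $n\ge1$. By \eqref{eq:w}, $\rho$ is bounded and Lipschitz, and $|\nabla\rho|\le\eps w\rho$ almost everywhere. Thus $g=\rho h$ and $\rho g$ belong to $\cH^1$. Put $Y=\|wg\|$, which is finite by Lemma \ref{lem:hardy}, and note that
\begin{equation}\label{eq:small}
|h\nabla\rho|\le\eps w|g| .
\end{equation}
We take $\psi=\rho g$ as a test function. Since $\rho\nabla h=\nabla g-h\nabla\rho$,
\[
\nabla h\cdot\nabla\psi=|\nabla g|^2-|h\nabla\rho|^2,\qquad
\psi\,C\cdot\nabla h=g\,C\cdot\nabla g-gh\,C\cdot\nabla\rho .
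\]
As $b(g,g)=0$, the equation $a(h,\psi)=\la f,\psi\ra$ becomes
\[
\|\nabla g\|^2=\la f,\rho g\ra+\|h\nabla\rho\|^2-\int gh\,C\cdot\nabla\rho\dd\pi .
\]
By \eqref{eq:w}, \eqref{eq:small} and the choice of $\eps$, it follows that
\begin{equation}\label{eq:energy}
\|\nabla g\|^2\le\|f\|\,Y+(\eps^2+2K\eps)Y^2\le\|f\|\,Y+\tfrac1{16}Y^2 .
\end{equation}
Lemma \ref{lem:hardy} applied to $g$, together with $|g|\le w|h|$, now gives
\[
Y^2\le8\|f\|\,Y+\tfrac12Y^2+2m\|wh\|^2 .
\]
Since $\|wh\|<\infty$ by the same lemma, $Y$ is bounded uniformly in $n$. By \eqref{eq:small} and \eqref{eq:energy}, so is $\|\rho\nabla h\|\le\|\nabla g\|+\eps Y$. Letting $n\to\infty$, monotone convergence yields
\begin{equation}\label{eq:weights}
w^2h\in\cL^2,\qquad w|\nabla h|\in\cL^2 .
\end{equation}

Only the ordinary Laplacian remains. The test functions $\psi\in e^U\Cc$ show that, as distributions, $\Delta h=(\nabla U-C)\cdot\nabla h-f$. This lies in $\cL^2$ by \eqref{eq:weights}. Set $v=e^{-U/2}h\in L^2(\mathrm{d}x)$. Since $U$ is $C^2$ and $h\in H^1_{\mathrm{loc}}$, Leibniz's rule applies in the sense of distributions and gives
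\[
\partial_i\partial_jv=e^{-U/2}\partial_i\partial_jh+r_{ij},\qquad
|r_{ij}|\le e^{-U/2}\big(w|\nabla h|+w^2|h|\big).
\]
By \eqref{eq:weights}, $r_{ij}\in L^2(\mathrm{d}x)$. Summing over $i=j$ shows that $\Delta v\in L^2(\mathrm{d}x)$, so each $\partial_i\partial_jv$ is in $L^2(\mathrm{d}x)$ by Plancherel's theorem. The same display then gives $\partial_i\partial_jh\in\cL^2$. \qed

\subsubsection{Proof of (B4)}\label{sec:invariance}

Much more general criteria of this kind are due to Stannat \cite{Stannat}, but a direct argument is short. The drift is locally Lipschitz, so \eqref{eq:sde} has a unique strong solution up to an explosion time $\zeta$. Fix $g\in\Cc$ and $\lambda>0$. Let $B_n$ be the centered ball of radius $n$, let $\tau_n$ be its exit time, and let $v_n\in C^2(\bar B_n)$ solve $\lambda v_n+L_Cv_n=g$ with zero boundary values. By It\^o's formula and dominated convergence,
\[
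v_n(x)=\E_x\int_0^{\tau_n}e^{-\lambda t}g(X_t)\dd t\ \longrightarrow\ v(x):=\E_x\int_0^{\zeta}e^{-\lambda t}g(X_t)\dd t ,
\]
and these functions are bounded by $\sup|g|/\lambda$. If $\phi\in\Cc$ is supported in $B_n$, integration by parts gives $\la g,\phi\ra=\la v_n,\lambda\phi+L_{-C}\phi\ra$. In the limit,
\[
\la g,\phi\ra=\la v,\lambda\phi+L_{-C}\phi\ra .
\]
By \textbf{(B1)} for $-C$, this extends to all $\phi\in\cH^2$, and $\phi=\un$ gives $\pi(g)=\lambda\pi(v)$.

In other words, the bounded right-continuous function $t\mapsto\E_\pi[g(X_t);\,t<\zeta]$ has the same Laplace transform as the constant $\pi(g)$, so the two are equal. As $g$ is arbitrary, $\Prob_\pi(X_t\in\cdot\,,\ t<\zeta)=\pi$ for every $t$. This measure has mass one, so $\zeta=\infty$ almost surely. \qed

\subsection{On a compact manifold}\label{sec:manifold}

Here the coefficients are bounded, and the density of $\pi$ is bounded above and away from zero. Thus \textbf{(B1)} is immediate, \textbf{(B2)} follows from Rellich's theorem and connectedness as above, and \textbf{(B3)} is interior regularity. The latter also identifies $\cH^2$ with the domain $\{h\in\cH^1:Lh\in\cL^2\}$ used in \cite{HNW}.

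For \textbf{(B4)}, compactness rules out explosion. Given a smooth $g$ and $\lambda>0$, the Lax--Milgram lemma for $\lambda\la\cdot,\cdot\ra+a$ on $\cH^1$ provides a weak solution of $\lambda v+L_Cv=g$. It is smooth, so $v(x)=\E_x\int_0^\infty e^{-\lambda t}g(X_t)\dd t$ by It\^o's formula. Testing against $\un$ gives $\pi(g)=\lambda\pi(v)$, and we conclude as in Section \ref{sec:invariance}. This completes the proof of Theorem \ref{th:main}. \qed

\section{Extensions}\label{sec:ext}

\subsection{Equality}

By \eqref{eq:gain}, $\sigma_C^2(f)=\sigma_0^2(f)$ exactly when $u-h$ is constant. This means that $L_Cu=f=Lu$, that is, $C\cdot\nabla u=0$. We recover the characterization of equality given in \cite{HNW}.

\subsection{Weaker assumptions}

The proof never used the term $|C\cdot\nabla U|$ in \textbf{(A4)}, and it used \textbf{(A6)} only to obtain \textbf{(B2)}. So all of Theorem \ref{th:main} remains true if that term is deleted and \textbf{(A6)} is replaced by the Poincar\'e inequality. For the inequality \eqref{eq:ineq} alone, this was already known from \cite{HMW}.

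Deleting the term does enlarge the class of drifts. On $\R^2$, with $\nabla^\perp=(-\partial_2,\partial_1)$, take
\[
U=|x|^2/2,\qquad C=e^{U}\nabla^\perp\big(e^{-U}\sin(x_1x_2)\big).
\]
Then \textbf{(A3)} holds and $|C|\le2|x|$, so the weaker assumptions are satisfied. But $C\cdot\nabla U=(x_2^2-x_1^2)\cos(x_1x_2)$ equals $|\nabla U|^2$ on the axis $x_1=0$, so \textbf{(A4)} fails.

\section{Conclusion}\label{sec:concl}

The cancellation $b(\phi,\phi)=0$ does most of the work in this proof. With $\phi=h$, it makes the Poisson equation coercive and compares the two variances. With $\phi=\rho h$, it gives the regularity of the solution. We have not revisited the further results of \cite{HNW} on the worst-case variance and on large drifts. For these, the spectral representations of \cite{HNW,DLP} remain useful, since they describe how the variance depends on the amplitude of the perturbation.

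\end{document}
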